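\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathsf{T}}

\title{The Gerzon complement of an equiangular tight frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\varepsilon>0$ and take $d$ large. We prove that every complex $d\times n$ equiangular tight frame with
\[
d^2-(2-\varepsilon)d\leq n<d^2
\]
is mutually unbiased to a unique equiangular tight frame of $d^2+1-n$ vectors.
This complement explains the Singer--Zauner gap, and alternating it with the Naimark complement produces an infinite hierarchy of further gaps.
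The proof classifies the matrix analogs of Latin square graphs with least eigenvalue at least $-2+\varepsilon$. In this classification, the constant $2$ is best possible.
\end{abstract}

\section{Introduction}

A complex \textit{equiangular tight frame} (ETF) is a matrix $X\in\C^{d\times n}$ whose columns $x_1,\ldots,x_n$ are unit vectors such that
\[
XX^*=\frac{n}{d}I,
\qquad
|\langle x_i,x_j\rangle|^2=\alpha^2:=\frac{n-d}{d(n-1)}\quad(i\neq j).
\]
We count orthonormal bases as ETFs.
These matrices meet the Welch bound~\cite{Welch}, and so their columns are optimal packings of lines~\cite{StrohmerH}. Known constructions are tabulated in~\cite{FickusM}.
Two ETFs $X$ and $Y$ in $\C^d$ are \textit{mutually unbiased}~\cite{FickusMayo} if every entry of $X^*Y$ has modulus $1/\sqrt{d}$.

Our subject is the question of which sizes $d\times n$ can occur.
For $d\geq2$, Gerzon's bound~\cite{LemmensS} requires $n\leq d^2$. Zauner~\cite{Zauner} predicted that this is always attained, and a proof has recently been announced (see the account in~\cite{VanLooO}).
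Sz\"oll\H{o}si~\cite{Szollosi} excluded the size $3\times 8$.
Fickus, Jasper and Mixon~\cite{FickusJM} then excluded every size with $d^2-d+1<n<d^2$, a range they call the \textit{Singer--Zauner gap}.
Each of these conditions has a mirror image, since a $d\times n$ ETF with $n>d$ has a \textit{Naimark complement}, which is an $(n-d)\times n$ ETF.

In this paper, we show that near Gerzon's bound there is a second complement, which keeps the dimension and changes the number of vectors.

\begin{theorem}
\label{thm.main}
For every $\varepsilon>0$, the following holds for all sufficiently large $d$.
If $X$ is a $d\times n$ ETF with $d^2-(2-\varepsilon)d\leq n<d^2$, then there is a $d\times(d^2+1-n)$ ETF $Y$ that is mutually unbiased to $X$. It is unique up to the order and phases of its columns.
\end{theorem}

We call $Y$ the \textit{Gerzon complement} of $X$.
For example, the Gerzon complement of a Singer ETF with $n=d^2-d+1$ is the standard basis, a pairing that appears in~\cite{BodmannH}.
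The Singer--Zauner gap is the statement that the Gerzon complement has at least $d$ vectors.
Every other restriction on $Y$ now becomes a restriction on $X$.

\begin{corollary}
\label{cor.gaps}
There is a constant $d_0$ such that the following hold for all $d\geq d_0$.
\begin{itemize}
\item[(a)] If $2\leq k\leq d/2$ and there is no $k\times(d+k)$ ETF, then there is no $d\times(d^2-d-k+1)$ ETF.
\item[(b)] There is no $d\times(d^2-d-j)$ ETF with $1\leq j<\sqrt{d}$, unless $d=j(j+1)$.
\item[(c)] There is no $d\times(d^2-d-j)$ ETF with $d=j^2-i-1$, where $j\geq d_0$, $1\leq i<\sqrt{j+1}$ and $j+1\neq i(i+1)$.
\end{itemize}
\end{corollary}

Part (b) comes from feeding the known conditions into (a), and part (c) comes from feeding (b) into (a). This can be repeated indefinitely, and every round excludes infinitely many new sizes.

Real ETFs are studied through strongly regular graphs~\cite{Waldron}, and the argument in~\cite{FickusJM} imitates that correspondence.
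We use a different link to these graphs.
Let $W$ be a real vector space of traceless Hermitian $d\times d$ matrices with orthonormal basis $A_1,\ldots,A_m$. The orthogonal projection onto its complex span is $\Pi(Z):=\sum_kA_k\tr(A_kZ)$.
We say that $W$ is \textit{strongly regular} if there is a scalar $c$ such that
\begin{equation}
\label{eq.regular}
\sum_{k=1}^mA_kZA_k=\Pi(Z)+c\big(\tr(Z)I-Z\big)
\qquad\text{for all }Z\in\C^{d\times d}.
\end{equation}
Putting $Z=I$ and taking the trace gives $c=g/d$, where $g:=m/(d-1)$.
To explain the name, view $W$ as a noncommutative graph in the sense of~\cite{DuanSW}, with adjacency operator $Z\mapsto d\sum_kA_kZA_k$.
By~\eqref{eq.regular}, the eigenvalues of this operator are $g(d-1)$, $d-g$ and $-g$. These are the eigenvalues of a Latin square graph on $d^2$ vertices~\cite{BrouwerVM}, except that $g$ need not be an integer.

As we will see, every ETF $X$ determines a strongly regular space
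\[
V_X:=\operatorname{span}_\R\{x_ix_i^*-\tfrac1dI\}_{i=1}^n,
\]
and orthogonal complements of strongly regular spaces are strongly regular.
Classically, a strongly regular graph whose least eigenvalue exceeds $-2$ is a union of cliques or a pentagon~\cite{BrouwerVM}.
Theorem~\ref{thm.main} follows from a matrix counterpart of this fact.

\begin{theorem}
\label{thm.classification}
For every $\delta>0$, the following holds for all sufficiently large $d$.
If $W$ is strongly regular with $0<g\leq 2-\delta$, then $W=V_Y$ for some $d\times(m+1)$ ETF $Y$.
Up to phase, the columns of $Y$ are the only unit vectors $y$ with $yy^*-\frac1dI\in W$.
\end{theorem}

This fails at $g=2$ whenever $d>1$ is a square, and it fails at $g=3/2$ when $d=3$; see Section~\ref{sec.main}.
The closest earlier result we know is Weiner's theorem that $d$ mutually unbiased bases in $\C^d$ extend to $d+1$ of them~\cite{Weiner}. This corresponds to the case $g=1$, and it is an analog of the first case of Bruck's completion theorem for nets~\cite{Bruck}.
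Our proof also borrows three ideas.
It passes through an approximately associative algebra, in the spirit of~\cite{Kitaev}.
It finds idempotents by maximizing a cubic form, as in orthogonal tensor decomposition~\cite{AnandkumarEtal}.
Its last step is modeled on Cartan's theorem on exteriorly orthogonal forms (see~\cite{Moore}).
We do not use any results from these works.

We have not estimated how large $d$ must be.
Our results also fall short of excluding a positive fraction of the values $n\leq d^2$, and they do not decide the size $d\times(d^2-d)$, whose Gerzon complement would be a regular simplex.

\section{Proof of the main result}
\label{sec.main}

In this section, we take Theorem~\ref{thm.classification} for granted. Throughout, $d\geq2$.

\begin{lemma}
\label{lem.regular}
If $X$ is a $d\times n$ ETF, then $V_X$ is strongly regular of dimension $n-1$.
If $W$ is strongly regular, then so is its orthogonal complement in the traceless Hermitian matrices.
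\end{lemma}

\begin{proof}
Put $P_i:=x_ix_i^*$ and $Q_i:=P_i-\frac1dI$.
Then $\sum_iQ_i=0$ and $\tr(Q_iQ_j)=(1-\alpha^2)\delta_{ij}+\alpha^2-\frac1d$, so the $Q_i$ are the vertices of a centered regular simplex.
Hence $\dim V_X=n-1$, and any orthonormal basis $\{A_k\}$ of $V_X$ satisfies $\sum_iQ_i\otimes Q_i=(1-\alpha^2)\sum_kA_k\otimes A_k$.
Since $P_iZP_i=P_i\tr(P_iZ)$ and $\sum_iP_i=\frac ndI$, expanding gives
\[
\sum_{i=1}^n\big(Q_iZQ_i-Q_i\tr(Q_iZ)\big)=\frac{n}{d^2}\big(\tr(Z)I-Z\big).
\]
Dividing by $1-\alpha^2$ gives~\eqref{eq.regular}.

The space of all traceless Hermitian matrices has $\sum_kA_kZA_k=\tr(Z)I-\frac1dZ$ and $\Pi(Z)=Z-\frac1d\tr(Z)I$, so it satisfies~\eqref{eq.regular} with $c=1+\frac1d$.
Subtracting the identity for $W$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $W$ be the orthogonal complement of $V_X$ in the traceless Hermitian matrices.
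It is strongly regular of dimension $m=d^2-n$, so $0<g\leq2-\varepsilon/2$ for large $d$.
A unit vector $y$ satisfies $yy^*-\frac1dI\in W$ precisely when $|\langle x_i,y\rangle|^2=\frac1d$ for every $i$.
Now apply Theorem~\ref{thm.classification}.
\end{proof}

The same proof applies to several pairwise mutually unbiased ETFs with $n_1,\ldots,n_s$ vectors. If $m:=d^2-1-\sum_i(n_i-1)$ satisfies $0<m\leq(2-\varepsilon)d$ and $d$ is large, then a unique $d\times(m+1)$ ETF is mutually unbiased to all of them.

\begin{proof}[Proof of Corollary~\ref{cor.gaps}]
For (a), the Gerzon complement of a $d\times(d^2-d-k+1)$ ETF has size $d\times(d+k)$, and its Naimark complement has size $k\times(d+k)$.
For (b), put $k=j+1$. Then $d+k>k^2-k+1$ and $d+k\neq k^2$, so Gerzon's bound and the Singer--Zauner gap~\cite{FickusJM} exclude the size $k\times(d+k)$.
For (c), again put $k=j+1$. Then $d+k=k^2-k-i$, so (b) excludes the size $k\times(d+k)$.
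\end{proof}

In general, consider the injective map $\Gamma(k,N):=(N-k,(N-k)^2+1-N)$.
By (a), it preserves the set of impossible sizes $(k,N)$ with $k\geq2$, $N\geq3k$ and $N-k\geq d_0$.
Let $\mathcal{G}$ consist of the members of this set that are excluded by Gerzon's bound or the Singer--Zauner gap.
Every image $(d,n)$ under $\Gamma$ of a member of the set has $n\leq d^2-d$, so it lies outside $\mathcal{G}$.
Thus $\mathcal{G},\Gamma(\mathcal{G}),\Gamma^2(\mathcal{G}),\ldots$ are pairwise disjoint infinite families of impossible sizes.

Next, we check that both hypotheses of Theorem~\ref{thm.classification} are needed.
For $d=a^2$ with $a\geq2$, let $W$ consist of the matrices $A\otimes I+I\otimes B$, where $A,B\in\C^{a\times a}$ are traceless and Hermitian.
Summing $A_kZA_k$ over an orthonormal basis of either summand gives the projection of $Z$ onto the other summand plus $\frac1d(\tr(Z)I-Z)$.
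So $W$ is strongly regular with $g=2$.
The eigenvalues of any member of $W+\R I$ form an array $(\lambda_i+\mu_j)_{i,j}$, which cannot have exactly one nonzero entry. Hence $W$ is not of the form $V_Y$.
For $d=3$, the complement of $V_X$ for a real $3\times6$ ETF $X$ consists of the purely imaginary Hermitian matrices, and it has $g=3/2$.
Here each member of $W+\R I$ has eigenvalues $s$ and $s\pm t$, so again none has rank one.

\section{Proof of the classification}

Fix $\delta\in(0,1)$, let $W$ be strongly regular with $0<g\leq2-\delta$, and put $N:=m+1$.
We take $d$ large in terms of $\delta$. All estimates written with $O$, $o$ or $\asymp$ are uniform and depend only on $\delta$.
For matrices and linear maps, $\|\cdot\|$ is the Frobenius norm, and error terms are measured in this norm.
Inner products are conjugate-linear in the first argument.
Let $\Omega$ be the orthogonal projection of $\C^{d\times d}$ onto $(\C W\oplus\C I)^\perp$.

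The plan is as follows.
We first show that matrix multiplication makes $\C W\oplus\C I$ an approximately commutative and associative algebra.
We then find $N$ approximate idempotents in this algebra, each close to a rank-one projection.
Finally, we show that the errors are exactly zero.

\subsection{An approximate algebra}

\begin{lemma}
\label{lem.products}
Put $\mu:=g(g-1)/d$. Every traceless $Z\in\C^{d\times d}$ satisfies
\[
\sum_{j,k=1}^m|\tr(Z^*A_jA_k)|^2=(1-2c)\|\Pi(Z)\|^2+\mu\|Z\|^2.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq.regular}, we have $\sum_jA_j^2=c(d-1)I$ and $\sum_jA_jA_kA_j=(1-c)A_k$, as well as
\[
\Pi(A_jZ)=\sum_kA_kA_jZA_k-c\tr(A_jZ)I+cA_jZ.
\]
Therefore,
\begin{align*}
\sum_{j,k}A_jA_k\tr(A_kA_jZ)
=\sum_jA_j\Pi(A_jZ)
&=(1-c)\sum_kA_kZA_k-c\Pi(Z)+c^2(d-1)Z\\
&=(1-2c)\Pi(Z)+\mu Z.
\end{align*}
Now take the inner product with $Z$.
\end{proof}

Taking a nonzero $Z$ in the range of $\Omega$ shows that $\mu\geq0$. Thus $g\geq1$ (this is the Singer--Zauner gap) and $d\leq N\leq2d$.
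We write $\kappa:=1-2c+\mu=1+O(1/d)$.

Put $A_0:=\sqrt{c}\,I$. Then $\sum_{k=0}^mA_k^2=gI$, and~\eqref{eq.regular} becomes
\begin{equation}
\label{eq.flat}
\sum_{k=0}^mA_kZA_k=\sum_{k=0}^mA_k\tr(A_kZ)=\Pi(Z)+c\tr(Z)I.
\end{equation}
Let $e_0,\ldots,e_m$ be the standard basis of $\C^N$. For $u,v\in\C^N$, write $u\cdot v:=\sum_ku_kv_k$ and $\hat u:=\sum_ku_kA_k$. Then $\|\hat u\|^2=\|u\|^2+(g-1)|u_0|^2$.
Define a product on $\C^N$ by $(u\circ v)_k:=\sum_{i,j}t_{ijk}u_iv_j$, where
\[
t_{ijk}:=\tr(A_iA_jA_k)\quad(i,j,k\geq1),
\qquad
t_{0jk}=t_{j0k}=t_{jk0}:=\delta_{jk}/\sqrt{N}\quad(j,k\geq0).
\]
The tensor $t$ is invariant under cyclic shifts, $\overline{t_{ijk}}=t_{kji}$, and $\sqrt{N}e_0$ is a two-sided identity.
Define $L_uv:=u\circ v$ and $R_uv:=v\circ u$, and abbreviate $L_k:=L_{e_k}$ and $R_k:=R_{e_k}$.
Each $L_k$ is Hermitian, and $R_k$ is its entrywise conjugate.

\begin{lemma}
\label{lem.algebra}
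The following hold for every unit vector $u\in\C^N$.
\begin{itemize}
\item[(a)] The matrices $L_k$ are pairwise orthogonal with $\|L_k\|^2=1+O(1/d)$, and so are the $R_k$.
The matrix $S:=\sum_kL_k^2$ is diagonal with entries $1+O(1/d)$.
The linear map $v\otimes w\mapsto v\circ w$ has operator norm $1+O(1/d)$.
\item[(b)] The linear map $v\otimes w\mapsto\hat v\hat w-\widehat{v\circ w}$ has operator norm $O(d^{-1/2})$.
\item[(c)] $\sum_{j,k}\|(u\circ e_j)\circ e_k-u\circ(e_j\circ e_k)\|^2=O(1/d)$, and likewise when $u$ is the second or third factor.
\item[(d)] $\|L_u-R_u\|=O(d^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By cyclic symmetry, it suffices to show that the matrix with entries $\sum_{j,k}t_{ijk}\overline{t_{i'jk}}$ is diagonal with entries $1+O(1/d)$.
For $i,i'\geq1$, Lemma~\ref{lem.products} gives the entry $(\kappa+2/N)\delta_{ii'}$.
The $(0,0)$ entry is $1$.
The remaining entries vanish, since $\tr L_i=\tr(A_i\sum_{j\geq1}A_j^2)=0$ for $i\geq1$.

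(b) If $v_0=w_0=0$, then
\[
\hat v\hat w-\widehat{v\circ w}=\Omega(\hat v\hat w)+\big(\tfrac1d-\sqrt{c/N}\big)(v\cdot w)I.
\]
As a function of $v\otimes w$, the first term has operator norm $\sqrt{\mu}$ by Lemma~\ref{lem.products}.
The second has operator norm $O(1/d)$, since $\frac1d-\sqrt{c/N}=O(1/d^2)$.
Finally, the map sends both $e_0\otimes w$ and $w\otimes e_0$ to $(\sqrt{c}-1/\sqrt{N})\hat w$.

(c) Consider the multilinear form
\[
\Delta(u,v,w,z):=\big((u\circ v)\circ w-u\circ(v\circ w)\big)\cdot z=(u\circ v)\cdot(w\circ z)-(v\circ w)\cdot(z\circ u).
\]
It changes sign under a cyclic shift, so we need only treat $u$ as the first argument.
It also vanishes whenever an argument equals $e_0$, so we may assume that all zeroth coordinates vanish.
In this case,
\begin{equation}
\label{eq.four}
\tr(\hat u\hat v\hat w\hat z)=(u\circ v)\cdot(w\circ z)+\nu(u,v,w,z),
\end{equation}
where
\[
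\nu(u,v,w,z):=\tr\big(\Omega(\hat u\hat v)\Omega(\hat w\hat z)\big)+\big(\tfrac1d-\tfrac1N\big)(u\cdot v)(w\cdot z).
\]
Cycling the trace gives $\Delta(u,v,w,z)=\nu(v,w,z,u)-\nu(u,v,w,z)$.
By Lemma~\ref{lem.products},
\[
\sum_{j,k,l\geq1}\big|\tr\big(\Omega(\hat uA_j)\Omega(A_kA_l)\big)\big|^2=\mu\sum_{j\geq1}\|\Omega(\hat uA_j)\|^2\leq\mu g=O(1/d).
\]
The same holds with $A_j\hat u$ in place of $\hat uA_j$.
The squares of the scalar terms sum to $O(m/d^2)$, and this proves (c).

(d) The matrix $\Psi:=[\tr(L_iR_j)]_{i,j}$ is real and symmetric. We claim that $\Psi\succeq\frac{\delta}{2}I$.
We have $\Psi_{00}=1$ and $\Psi_{0j}=0$ for $j\geq1$, so consider a real unit vector $v$ with $v_0=0$. Then
\[
v^\T\Psi v=\sum_{k=0}^m(e_k\circ v)\cdot(e_k\circ v),
\]
and the term $k=0$ is positive.
Apply~\eqref{eq.four} to $(e_k,v,e_k,v)$ and sum over $k\geq1$.
The left-hand sides sum to $1-c$, while Lemma~\ref{lem.products} gives
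\[
\Big|\sum_{k\geq1}\tr\big(\Omega(A_k\hat v)^2\big)\Big|
\leq\sum_{k\geq1}\big(\|A_k\hat v\|^2-\|\Pi(A_k\hat v)\|^2\big)\leq g-\kappa.
\]
Hence $v^\T\Psi v\geq2-g-O(1/d)$, which proves the claim.

Now put $D:=L_u-R_u$ and $E_k:=L_{De_k}-(L_uL_k-L_kL_u)$. Then
\[
(\Psi D)_{lk}=\tr(L_{De_k}R_l)=\tr(E_kR_l)+\tr\big(L_k(R_lL_u-L_uR_l)\big).
\]
By (c), both $\sum_k\|E_k\|^2$ and $\sum_l\|R_lL_u-L_uR_l\|^2$ are $O(1/d)$.
Then (a) and Bessel's inequality give $\|\Psi D\|^2=O(1/d)$, and (d) follows from the claim.
\end{proof}

\subsection{Peaks}

For a unit vector $x\in\C^d$, put $P_x:=xx^*$, $Z_x:=\Omega(P_x)$ and $\eta(x):=\|Z_x\|^2$. Define $p_x\in\R^N$ by $\hat p_x=P_x-Z_x$.
Since $\tr\hat p_x=1$, the zeroth coordinate of $p_x$ is $1/\sqrt{gd}$, and so
\begin{equation}
\label{eq.inner}
p_x\cdot p_y=|\langle x,y\rangle|^2-\tr(Z_xZ_y)-\frac{g-1}{gd}.
\end{equation}
We call $x$ a \textit{peak} if $\eta(x)\leq\frac1{10}$ and $x$ is a critical point of $\eta$ on the unit sphere. The latter condition is equivalent to $Z_xx=\eta(x)x$.

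\begin{lemma}
\label{lem.peak}
\leavevmode
\begin{itemize}
\item[(a)] Every peak $x$ satisfies
\[
\eta(x)=O(1/d),\qquad Z_x=\Omega(\hat p_x^2)+O(1/d),\qquad p_x\circ p_x=p_x+O(1/d).
\]
\item[(b)] For all unit vectors $x$ and $y$, the overlap $\omega:=|\langle x,y\rangle|^2$ satisfies
\[
\omega(1-\omega)\leq2\|Z_xx\|+2\|Z_yy\|+2\sqrt{\eta(x)\eta(y)}+2/d.
\]
In particular, any two peaks have $\omega=O(1/d)$ or $\omega=1-O(1/d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We drop the subscript $x$. Since $ZP=PZ=\eta P$, we have
\[
\hat p^2=(1-2\eta)P+Z^2,
\qquad
\Omega(\hat p^2)=(1-2\eta)Z+\Omega(Z^2).
\]
Lemma~\ref{lem.algebra}(b) gives $\|\Omega(\hat p^2)\|=O(d^{-1/2})$, and so $(1-2\eta)\sqrt{\eta}-\eta=O(d^{-1/2})$.
Since $\eta\leq\frac1{10}$, it follows that $\eta=O(1/d)$, and the second claim follows as well.

For the third claim, write $p=w+p_0e_0$. Then $\hat w=\hat p-\frac1dI=\Pi(P)$, so $\Pi(\hat w^2)=\hat w+O(1/d)$.
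For $k\geq1$, the $k$th coordinate of $p\circ p$ is $\tr(\hat w^2A_k)+2p_0w_k/\sqrt{N}$. Together, these coordinates form the vector $w+O(1/d)$.
The zeroth coordinate is $\|p\|^2/\sqrt{N}$. This equals $p_0+O(d^{-3/2})$ by~\eqref{eq.inner} and the identity $gd=N+g-1$.

(b) Define $\xi\in\C^N$ by $\xi_k:=\langle y,A_kx\rangle$. By~\eqref{eq.flat},
\[
\|\xi\|^2=\omega-\tr(Z_xZ_y)+\frac{g-1}{d}\leq\omega+\sqrt{\eta(x)\eta(y)}+\frac1d.
\]
The vector $v:=p_x+p_y$ satisfies $\|v\|^2\leq\|\hat v\|^2\leq\|P_x+P_y\|^2=2+2\omega$.
With $s:=\|Z_xx\|+\|Z_yy\|$, we also have $|v\cdot\xi|=|\langle y,\hat vx\rangle|\geq2\sqrt{\omega}-s$, and hence $|v\cdot\xi|^2\geq4\omega-4s$.
The inequality now follows from Cauchy--Schwarz.
For two peaks, $s=\eta(x)+\eta(y)=O(1/d)$.
\end{proof}

We say that two peaks are \textit{separated} if their overlap is at most $\frac12$.
Given peaks $y_1,\ldots,y_r$, we abbreviate $P_{y_j}$, $Z_{y_j}$ and $p_{y_j}$ to $P_j$, $Z_j$ and $p_j$.

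\begin{lemma}
\label{lem.family}
Suppose $y_1,\ldots,y_r$ are pairwise separated peaks with $1\leq r\leq N+1$, and put $G:=[|\langle y_j,y_k\rangle|^2]_{j,k}$.
\begin{itemize}
\item[(a)] The off-diagonal entries of $G$ are $O(1/d)$, and the Gram matrix of the vectors $p_j\otimes p_j$ has eigenvalues $1+O(1/d)$.
\item[(b)] $\sum_jP_j\preceq2I$ and $\frac\delta2I\preceq G\preceq2I$.
\item[(c)] For all $a\in\C^r$, we have $\|\sum_ja_jZ_j\|=O(d^{-1/2})\|a\|$ and $\|\sum_ja_jp_j\|\asymp\|a\|$. In particular, $r\leq N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim is Lemma~\ref{lem.peak}(b).
Then~\eqref{eq.inner} gives $p_j\cdot p_k=\delta_{jk}+O(1/d)$.
The Gram matrix in question has entries $(p_j\cdot p_k)^2$, so the second claim follows from Gershgorin's theorem.

(b) Since $p_j=p_j\circ p_j+O(1/d)$, part (a) and Lemma~\ref{lem.algebra}(a) give
\[
\Big\|\sum_ja_jp_j\Big\|\leq\big(1+O(d^{-1/2})\big)\|a\|.
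\]
Equivalently, $\sum_jp_jp_j^\T\preceq(1+o(1))I$.
It follows that $\sum_j\hat p_j^2\preceq(1+o(1))\sum_{k=0}^mA_k^2=(g+o(1))I$.
Since $y_j$ is an eigenvector of $\hat p_j$ with eigenvalue $1-\eta(y_j)$, we also have $\hat p_j^2\succeq(1-o(1))P_j$.
Thus $\sum_jP_j\preceq(g+o(1))I$.
So the off-diagonal entries in each row of $G$ sum to at most $g-1+o(1)\leq1-\frac\delta2$, and Gershgorin's theorem applies again.

(c) By Lemma~\ref{lem.peak}(a),
\[
\sum_ja_jZ_j=\Omega\Big(\sum_ja_j(\hat p_j^2-\widehat{p_j\circ p_j})\Big)+O(d^{-1/2})\|a\|.
\]
The first bound now follows from part (a) and Lemma~\ref{lem.algebra}(b).
Since $G$ is the Gram matrix of the $P_j$, we then have $\|\sum_ja_j\hat p_j\|=\|\sum_ja_j(P_j-Z_j)\|\asymp\|a\|$. Finally, $\|\hat u\|\asymp\|u\|$.
\end{proof}

\begin{lemma}
\label{lem.existence}
There exist $N$ pairwise separated peaks.
\end{lemma}

\begin{proof}
Given pairwise separated peaks $y_1,\ldots,y_r$ with $0\leq r<N$, we find another.
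The subspace $U:=\{p_1,\ldots,p_r\}^\perp$ of $\C^N$ is nonzero and closed under conjugation. Let $Q$ be the orthogonal projection onto $U$.

\medskip
\noindent\textit{Step 1: Every unit vector $u\in U$ satisfies $\|L_u-QL_uQ\|=O(d^{-1/2})$.}
Put $v_j:=u\circ p_j$.
Lemmas~\ref{lem.algebra}(c) and~\ref{lem.family}(a) give $\sum_j\|v_j\circ p_j-u\circ(p_j\circ p_j)\|^2=O(1/d)$.
Since $p_j\circ p_j=p_j+O(1/d)$, it follows that
\[
\sum_j\|v_j-R_{p_j}v_j\|^2=O(1/d).
\]
Next,
\[
\|R_{p_j}-p_jp_j^\T\|^2=\|R_{p_j}\|^2-2p_j\cdot(p_j\circ p_j)+\|p_j\|^4=O(1/d),
\qquad
p_j\cdot v_j=u\cdot(p_j\circ p_j)=O(1/d).
\]
Therefore $\|R_{p_j}v_j\|\leq O(d^{-1/2})\|v_j\|+O(1/d)$, and so $\sum_j\|v_j\|^2=O(1/d)$.
By Lemma~\ref{lem.family}(c), this gives $\|L_u(I-Q)\|=O(d^{-1/2})$.
Applying the same bound to $\bar u$ and taking adjoints controls $(I-Q)L_u$.

\medskip
\noindent\textit{Step 2: Some unit vector $u\in U$ has $\|L_u\|_{\op}\geq\frac12d^{-3/8}$.}
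Let $\|\cdot\|_4$ be the Schatten $4$-norm, and choose a unit vector $u\in U$ that maximizes $\psi:=\|L_u\|_4^4$.
Put $H:=L_u^*L_u$, so that $\tr H=1+O(1/d)$ and $\tr H^2=\psi$.
Since $\psi\leq\|L_u\|_{\op}^2\tr H$, it suffices to show that $\psi>d^{-3/4}$. Suppose otherwise.

Let $v\in\C^N$ be a standard complex Gaussian vector, and put $w:=Q(u\circ v)\in U$.
By the maximality of $\psi$,
\[
\E\|L_w\|_4^4\leq\psi\,\E(v^*Hv)^2=\psi\big((\tr H)^2+\psi\big)=\psi+O(d^{-3/2}).
\]
The matrix $F:=L_w-L_uL_v$ is linear in $v$. Step 1 and Lemma~\ref{lem.algebra}(a),(c) give $\E\|F\|^2=O(1/d)$.
Since $F$ is Gaussian, $\E\|F\|_4^4\leq\E\|F\|^4\leq2(\E\|F\|^2)^2=O(1/d^2)$.
By Minkowski's inequality,
\[
\E\|L_uL_v\|_4^4\leq\Big(\big(\psi+O(d^{-3/2})\big)^{1/4}+O(d^{-1/2})\Big)^4=\psi+O(d^{-17/16}).
\]
On the other hand, Wick's formula gives
\[
\E\|L_uL_v\|_4^4=\tr(HSHS)+\Big\|\sum_kL_kHL_k\Big\|^2
\geq\big(1-O(1/d)\big)\psi+\frac{(\tr HS)^2}{N}
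\geq\psi+\frac{1}{3d}.
\]
This is a contradiction for large $d$.

\medskip
\noindent\textit{Step 3: Some real unit vector $u\in U$ has $u\circ u=u+o(1)$.}
The tensor $\operatorname{Re}t$ is fully symmetric.
For a real unit vector $u\in U$, contracting $\operatorname{Re}t$ with $u$ and compressing to $U$ gives the real symmetric matrix $M_u:=\frac12Q(L_u+R_u)Q$.
Step 1 and Lemma~\ref{lem.algebra}(d) give $M_u=L_u+O(d^{-1/2})$.
Taking the real or imaginary part of the vector from Step 2, we see that $\operatorname{Re}t$, as a trilinear form on $U\cap\R^N$, has norm at least a constant times $d^{-3/8}$.
By polarization, the same holds for
\[
b:=\max\{u\cdot(u\circ u):u\in U\cap\R^N,\ \|u\|=1\}.
\]
Let $u$ be a maximizer.
The first and second derivative tests show that $M_uu=bu$, and that every eigenvalue $\lambda$ of $M_u$ on $u^\perp$ is at most $b/2$.
In particular, $u\circ u=bu+O(d^{-1/2})$.
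Lemma~\ref{lem.algebra}(c) gives $L_u^2=L_{u\circ u}+O(d^{-1/2})$, and so $M_u^2-bM_u=O(d^{-1/2})$.
Summing over the eigenvalues on $u^\perp$, we obtain
\[
\frac{b^2}{4}\sum_\lambda\lambda^2\leq\sum_\lambda\lambda^2(b-\lambda)^2=O(1/d),
\]
whence $\sum_\lambda\lambda^2=O(d^{-1/4})$.
Since $b^2+\sum_\lambda\lambda^2=\|M_u\|^2=1+o(1)$, we conclude that $b=1+o(1)$.

\medskip
\noindent\textit{Step 4: There is a new peak.}
Take $u$ from Step 3. Since $(u\circ u)_0=1/\sqrt{N}$, we have $u_0=o(1)$, and so $\|\hat u\|=1+o(1)$.
Lemma~\ref{lem.algebra}(b) gives $\hat u^2=\hat u+o(1)$.
Every real $\lambda$ is within $2|\lambda^2-\lambda|$ of $\{0,1\}$, so the Hermitian matrix $\hat u$ is within $o(1)$ of an orthogonal projection. This projection has norm $1+o(1)$, and hence rank one.
Write $\hat u=P_x+o(1)$. Then $\eta(x)=o(1)$, and for every $j$,
\[
|\langle x,y_j\rangle|^2=\tr(\hat u\hat p_j)+o(1)=u\cdot p_j+o(1)=o(1).
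\]
Let $y$ minimize $\eta$ over the unit vectors with $|\langle x,y\rangle|^2\geq\frac12$.
Then $\eta(y)\leq\eta(x)=o(1)$, so Lemma~\ref{lem.peak}(b) forces $|\langle x,y\rangle|^2=1-o(1)$.
Thus $y$ is an interior minimizer. It is therefore a peak, and it is separated from every $y_j$.
\end{proof}

\subsection{Removing the errors}

\begin{lemma}
\label{lem.exact}
If $y_1,\ldots,y_N$ are pairwise separated peaks, then $Z_j=0$ for every $j$, and $p_j\cdot p_k=0$ whenever $j\neq k$.
\end{lemma}

\begin{proof}
For Hermitian matrices $A$ and $B$, let $A\wedge B=B\wedge A$ denote the linear map
\[
Z\mapsto\tfrac12\big(A\tr(BZ)+B\tr(AZ)-AZB-BZA\big)
\]
on $\C^{d\times d}$.
We have $P_j\wedge P_j=0$, and~\eqref{eq.flat} says that $\sum_{k=0}^mA_k\wedge A_k=0$.
The maps $Z\mapsto A\tr(BZ)$ and $Z\mapsto C\tr(DZ)$ have Frobenius inner product $\tr(AC)\tr(BD)$. The same is true of $Z\mapsto AZB$ and $Z\mapsto CZD$.
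Meanwhile, $Z\mapsto A\tr(BZ)$ and $Z\mapsto CZD$ have inner product $\tr(ACBD)$. Therefore,
\begin{equation}
\label{eq.wedge}
\langle A\wedge B,C\wedge D\rangle=\tr(AC)\tr(BD)+\tr(AD)\tr(BC)-2\operatorname{Re}\tr(ACBD).
\end{equation}

By Lemma~\ref{lem.family}(c), the $p_j$ form a basis of $\R^N$, and the inverse $h$ of their Gram matrix has eigenvalues $\asymp1$.
Let $h'$ be the off-diagonal part of $h$, and let $\mathcal{Z}$ be the linear map $a\mapsto\sum_ja_jZ_j$. Then $\|\mathcal{Z}\|_{\op}=O(d^{-1/2})$.
Our goal is to show that
\[
\rho^2:=\|h'\|^2+\|\mathcal{Z}\|^2
\]
vanishes.
Since $\sum_{j,k}h_{jk}p_jp_k^\T=I$, we have $\sum_{j,k}h_{jk}\,\hat p_j\wedge\hat p_k=0$. Substituting $\hat p_j=P_j-Z_j$ gives
\begin{equation}
\label{eq.linearized}
\sum_jP_j\wedge B_j=-\sum_{j,k}h_{jk}\,Z_j\wedge Z_k,
\qquad
B_j:=\sum_kh'_{jk}P_k-2\sum_kh_{jk}Z_k.
\end{equation}
The right-hand side of the first equation has norm at most $2\|\mathcal{Z}h\mathcal{Z}^*\|=O(d^{-1/2})\rho$.
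We show that the left-hand side has norm at least a constant times $\rho$.

First, $B_j-\Omega(B_j)=\sum_kh'_{jk}\hat p_k$, and the squared norms of these matrices sum to $\asymp\|h'\|^2$.
Also, $\sum_j\|\Omega(B_j)\|^2=\|\mathcal{Z}h'-2\mathcal{Z}h\|^2$, where $\|\mathcal{Z}h\|\asymp\|\mathcal{Z}\|$ and $\|\mathcal{Z}h'\|=O(d^{-1/2})\|h'\|$.
Thus $\sum_j\|B_j\|^2\asymp\rho^2$.
Next, put $\beta:=[\tr(B_jP_k)]_{j,k}$. By~\eqref{eq.wedge},
\begin{equation}
\label{eq.expansion}
\Big\|\sum_jP_j\wedge B_j\Big\|^2
=\sum_{j,k}G_{jk}\tr(B_jB_k)+\tr(\beta^2)-2\operatorname{Re}\sum_{j,k}\langle y_j,y_k\rangle\langle B_jy_k,B_ky_j\rangle.
\end{equation}
We estimate the three terms in turn.

The first term is at least $\frac\delta2\sum_j\|B_j\|^2$ by Lemma~\ref{lem.family}(b).

For the second term, $\tr(Z_lP_k)=\tr(Z_lZ_k)$ gives $\beta=h'G-2h\mathcal{Z}^*\mathcal{Z}$.
Here $\|h'G\|=O(\rho)$ and $\|h\mathcal{Z}^*\mathcal{Z}\|=O(d^{-1/2})\rho$.
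Since $\tr((h'G)^2)=\|G^{1/2}h'G^{1/2}\|^2\geq0$, we obtain $\tr(\beta^2)\geq-O(d^{-1/2})\rho^2$.

In the third term, Lemma~\ref{lem.family}(a),(b) shows that the summands with $j\neq k$ contribute at most
\[
O(d^{-1/2})\sum_{j,k}\|B_jy_k\|^2=O(d^{-1/2})\rho^2
\]
in absolute value.
The summands with $j=k$ are $\|B_jy_j\|^2$. Since $y_j$ is a peak,
\[
B_jy_j=\sum_kh'_{jk}\langle y_k,y_j\rangle y_k-2\Big(\sum_kh'_{jk}Z_k\Big)y_j-2h_{jj}\eta(y_j)y_j.
\]
The first two parts have squared norm $O(1/d)\sum_k(h'_{jk})^2$ by Lemma~\ref{lem.family}.
The last has squared norm $O(\eta(y_j)^2)=O(1/d)\|Z_j\|^2$ by Lemma~\ref{lem.peak}(a).
Hence $\sum_j\|B_jy_j\|^2=O(1/d)\rho^2$.

Altogether, \eqref{eq.expansion} is at least a positive constant times $\rho^2$, whereas~\eqref{eq.linearized} shows that it is $O(1/d)\rho^2$.
For large $d$, this forces $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.classification}]
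Let $y_1,\ldots,y_N$ be the peaks from Lemma~\ref{lem.existence}, and let $Y$ be the matrix with these columns.
By Lemma~\ref{lem.exact}, the projections $P_j=\hat p_j$ form a basis of $W\oplus\R I$. Moreover, \eqref{eq.inner} gives
\[
|\langle y_j,y_k\rangle|^2=\frac{g-1}{gd}=\frac{N-d}{d(N-1)}\qquad(j\neq k).
\]
The $p_j$ are orthogonal with a common norm, so $\sum_jP_j=\sum_j\hat p_j^2$ is a multiple of $\sum_{k=0}^mA_k^2=gI$.
Thus $Y$ is a $d\times N$ ETF with $V_Y=W$.

Finally, suppose a unit vector $x$ satisfies $P_x-\frac1dI\in W$. Then $\eta(x)=0$, so $x$ is a peak.
By Lemma~\ref{lem.family}(c), it fails to be separated from some $y_j$.
Lemma~\ref{lem.peak}(b) then gives $|\langle x,y_j\rangle|^2=1-O(1/d)$, so $x$ is separated from every other $y_k$.
By the previous paragraph, replacing $y_j$ with $x$ produces another tight frame. Therefore $P_x=\frac NdI-\sum_{k\neq j}P_k=P_j$.
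\end{proof}

\end{document}
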